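# A short proof of the Chau–Tam Steinness theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chau and Tam proved that a complete noncompact Kähler manifold with bounded nonnegative bisectional curvature and linear average curvature decay is covered by a pseudoconvex domain in $\mathbb C^n$ homeomorphic to $\mathbb R^{2n}$. We give a short proof of this and of their underlying theorem on shrinking metrics. We glue the local charts of the metrics abstractly, and the Hopf–Rinow theorem identifies the result with the universal cover. Apart from three standard theorems on the Kähler–Ricci flow, all used in the original proof, we quote only textbook facts.

## 1. Introduction

Manifolds are connected, and $n\ge1$ is the complex dimension. We prove the following two theorems.

**Theorem A.** *Let $(M^n,g_0)$ be a complete noncompact Kähler manifold with bounded nonnegative holomorphic bisectional curvature. Suppose that its scalar curvature $R$ satisfies*
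$$\frac1{\operatorname{Vol}B_{g_0}(x,r)}\int_{B_{g_0}(x,r)}R\,dV\le \frac{C}{1+r}\qquad\text{for all }x\in M,\ r>0 .$$
*Then the universal cover of $M$ is biholomorphic to a pseudoconvex domain in $\mathbb C^n$ that is diffeomorphic to $\mathbb R^{2n}$. If $M$ is simply connected at infinity, then $M$ itself is biholomorphic to this domain, and so is Stein.*

**Theorem B.** *Let $g_1,g_2,\dots$ be complete Kähler metrics on a complex manifold $M^n$. Suppose there are $p\in M$, $0<c<1$ and $c',r_0>0$ such that for every $i$:*

- **(a1)** $c\,g_i\le g_{i+1}\le g_i$;
- **(a2)** $|Rm(g_i)|+|\nabla Rm(g_i)|\le c'$ *on* $B_{g_i}(p,r_0)$;
- **(a3)** *for every $\epsilon>0$ there is $j>i$ with $g_j\le\epsilon g_i$ on* $B_{g_i}(p,r_0)$.

*Then the universal cover of $M$ is biholomorphic to a pseudoconvex domain in $\mathbb C^n$ that is diffeomorphic to $\mathbb R^{2n}$.*

These are Theorems 1.1 and 1.2 of Chau and Tam [CT2], with two small improvements. The domain is diffeomorphic, not only homeomorphic, to $\mathbb R^{2n}$. The last assertion of Theorem A no longer assumes positive bisectional curvature.

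### Previous results

The method of shrinking holomorphic charts is due to Shi [S]. He obtained a pseudoconvex domain assuming positive sectional curvature and faster decay, and Chen and Zhu [CZ] treated maximal volume growth. These extra hypotheses make the charts injective. Chau and Tam [CT2] dealt with charts that need not be injective. Their proof, also outlined in [CT3], is the only earlier proof I know in this generality.

A recent preprint of OpenAI [O] presents a proof of Yau's conjecture that $M\cong\mathbb C^n$ when the bisectional curvature is strictly positive. In that case its conclusion is stronger than ours. Its argument is much longer, and its main theorem covers neither nonnegative curvature nor Theorem B. We do not use it.

### What is new

Chau and Tam perturb the transition maps between the charts to automorphisms of $\mathbb C^n$ and obtain a limit map from a domain to $M$. They must then prove that this map is nondegenerate, surjective and, for simply connected $M$, injective. The last step requires lifting homotopies of controlled length through the perturbed charts.

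We identify the universal cover before perturbing anything. The exact transition maps glue the charts into a manifold $X$ with a local biholomorphism $X\to M$. Each geodesic segment from $p$ eventually becomes short, so it lifts to a single chart. By Hopf–Rinow, $X$ is complete, so $X\to M$ is a covering.

This is the main simplification. The table lists it together with the others, using the numbering of the arXiv version of [CT2].

| In [CT2] | Here |
|---|---|
| Stability of lifts, controlled homotopies, surjectivity and injectivity (Lemma 2.3, Corollary 2.2, Lemma 4.6, all of §5) | Hopf–Rinow (§3, Step 3) and Hurwitz's theorem |
| Estimates for iterated transition maps (Lemmas 4.1, 4.2) | Not needed: transition maps send metric balls into metric balls |
| Inductive approximation with derivative control (Lemma 4.3) | One summable $C^0$ estimate |
| Runge domains and the Andersén–Lempert theorem | An elementary lemma on maps near the identity (Lemma 2) |
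| Monotonicity of Ricci eigenvalues via spectral projections (Theorem 6.1) | One Cauchy–Schwarz inequality (§4) |
| A Synge-type argument | $\mathbb R^{2n}$ has one end |

Several ingredients are borrowed, and are proved here in the form needed. Lemma 1 is the chart construction of Tian and Yau [TY]; see also [CT1]. The transition maps are those of [CT2]. Lemma 2 is an easy case of Andersén–Lempert theory [AL, FR], proved by its method of shears and Euler steps. Direct limits of balls, and their embedding by successive approximation, appear in work of Fornæss–Stensønes [FS] and Arosio–Bracci–Wold [ABW]. The link between the Harnack inequality and the dual norm in logarithmic time, used in §4, also appears in [O].

### Notation and textbook facts

We write $B_r$ for the Euclidean ball of radius $r$ about $0$ in $\mathbb C^n$, and $\|\cdot\|$ for the operator norm. Paths are piecewise smooth and defined on compact intervals. Besides basic Riemannian geometry, interior elliptic estimates and the uniformization of Riemann surfaces, we use the following.

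- **(F1)** (Contraction principle.) If $H:B_r\to\mathbb C^n$ is smooth, $H(0)=0$ and $\|H'-I\|\le\frac12$, then $H$ is a diffeomorphism onto an open set containing $B_{r/2}$.
- **(F2)** (Hörmander; see [D, Ch. VIII].) Let $(Y,\omega)$ be Kähler with a smooth plurisubharmonic exhaustion, and let $\varphi$ be smooth with $\sqrt{-1}\partial\bar\partial\varphi+\mathrm{Ric}\ge\omega$. Every $\bar\partial$-closed $(0,1)$-form $\alpha\in L^2(e^{-\varphi})$ equals $\bar\partial u$ for some $u$ with $\int|u|^2e^{-\varphi}\le\int|\alpha|^2e^{-\varphi}$.
- **(F3)** (Hurwitz.) A locally uniform limit of injective holomorphic maps from a domain in $\mathbb C^n$ to $\mathbb C^n$ is injective, unless its Jacobian determinant vanishes identically.
- **(F4)** An increasing union of pseudoconvex domains in $\mathbb C^n$ is pseudoconvex.
- **(F5)** (Brown–Stallings; see [M, Lemma 3].) If every compact subset of a manifold lies in an open set diffeomorphic to $\mathbb R^m$, then the manifold is diffeomorphic to $\mathbb R^m$.

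## 2. Two local lemmas

**Lemma 1.** *There is $\varepsilon=\varepsilon(n)>0$ with the following property. If $(M^n,g)$ is complete Kähler and $|Rm|+|\nabla Rm|\le\varepsilon$ on $B_g(p,4)$, then there is a holomorphic map $\Phi:B_1\to M$ with $\Phi(0)=p$ such that, for all tangent vectors $v$,*
$$\tfrac12|v|\le|d\Phi(v)|_g\le2|v|. \tag{1}$$

*Proof.* Identify $T_pM$ unitarily with $\mathbb C^n$, with linear coordinates $w=(w_1,\dots,w_n)$. By the Jacobi equation and its first derivative, $\exp_p^*g$ is $O(\varepsilon)$-close to the Euclidean metric in $C^1(B_4)$. So we can pull the Kähler structure $(g,J,\omega)$ back to $B_4$. Since $J$ is parallel and is standard at $0$, it is $O(\varepsilon)$-close to the standard structure. On a Kähler manifold the Levi form is the $J$-invariant part of the Hessian. For the pulled-back structure we therefore have
$$\bar\partial w=O(\varepsilon),\qquad \Delta w=O(\varepsilon),\qquad \sqrt{-1}\partial\bar\partial|w|^2=2\omega+O(\varepsilon).$$

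For small $\varepsilon$, (F2) applies on $B_3$, with exhaustion $-\log(9-|w|^2)$ and weight $|w|^2$. It gives $u=(u_1,\dots,u_n)$ with $\|u\|_{L^2(B_3)}=O(\varepsilon)$ such that $w-u$ is $J$-holomorphic. Holomorphic functions are harmonic, so $\Delta u=\Delta w=O(\varepsilon)$. Interior estimates give $\|u\|_{C^1(B_2)}=O(\varepsilon)$.

By (F1), the map $z=w-u+u(0)$ on $B_2$ has an inverse defined on $B_1$. Take $\Phi=\exp_p\circ z^{-1}$. ∎

**Lemma 2.** *Let $n\ge2$, and let $H:B_{6\delta}\to\mathbb C^n$ be holomorphic with $H(0)=0$ and $\|H'-I\|\le\frac12$. Then there are $A\in\operatorname{Aut}(\mathbb C^n)$ for which $\sup_{B_\delta}|A\circ H-\mathrm{id}|$ is arbitrarily small.*

*Proof.* By scaling, assume $\delta=1$.

*Polynomial fields.* Call a vector field *elementary* if in some linear coordinates it is $z_1^k\partial_2$ or $z_1^kz_2\partial_2$, with $k\ge0$. Its flow for complex time $s$ is the automorphism $z_2\mapsto z_2+sz_1^k$ or $z_2\mapsto e^{sz_1^k}z_2$.

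The space $\mathcal P_d$ of holomorphic polynomial fields of degree at most $d$ has a basis of elementary fields. Indeed, it is spanned by the fields $\ell^kv$, with $\ell$ a nonzero linear form, $v$ a nonzero vector and $k\le d$. Such a field is elementary if $k=0$ or $\ell(v)=0$. Otherwise it is, in suitable coordinates, a multiple of
$$z_1^k\partial_1=\frac{d}{da}\Big|_{a=0}\Big[(z_1+az_2)^k(a\partial_1-\partial_2)\Big]+kz_1^{k-1}z_2\partial_2 ,$$
and the field in brackets is elementary for every $a$.

Fix such a basis $W_1,\dots,W_m$, with flows $\phi^1_s,\dots,\phi^m_s$. For $P=\sum s_jW_j$, put $E_P=\phi^1_{s_1}\circ\dots\circ\phi^m_{s_m}\in\operatorname{Aut}(\mathbb C^n)$. By Taylor's formula,
$$E_{hP}(z)=z+hP(z)+O(h^2)\qquad(h\to0), \tag{2}$$
uniformly for $(P,z)$ in bounded subsets of $\mathcal P_d\times\mathbb C^n$.

*Euler steps.* For $0\le t\le1$ let $H_t=(1-t)H+t\,\mathrm{id}$. Then $H_t(B_1)\subset B_{3/2}$. By (F1), $V_t=(\mathrm{id}-H)\circ H_t^{-1}$ is holomorphic on $B_3$, and $|V_t|\le3$ there. On $B_1$ we have the exact identity
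$$H_{t+h}=(\mathrm{id}+hV_t)\circ H_t .$$

Let $0<\eta<1/28$. By Cauchy's estimates, $V_t$ is $3$-Lipschitz on $B_2$. They also give a degree $d$, independent of $t$, such that the Taylor polynomials $P_t\in\mathcal P_d$ of $V_t$ satisfy $|P_t-V_t|\le\eta$ on $B_2$. The $P_t$ form a bounded set. So by (2), for $h=1/N$ with $N$ large,
$$|E_{hP_t}-(\mathrm{id}+hV_t)|\le2\eta h\quad\text{on }B_2,\text{ for all }t .$$

Put $A_0=\mathrm{id}$, $A_{j+1}=E_{hP_{jh}}\circ A_j$ and $e_j=\sup_{B_1}|A_j\circ H-H_{jh}|$. Then $e_0=0$. As long as $e_j<\frac12$, the points being compared lie in $B_2$, so
$$e_{j+1}\le(1+3h)e_j+2\eta h .$$
By induction, $e_j\le\frac23\eta\big((1+3h)^j-1\big)<14\eta<\frac12$ for all $j\le N$. Since $H_1=\mathrm{id}$, we get $|A_N\circ H-\mathrm{id}|<14\eta$ on $B_1$. ∎

## 3. Proof of Theorem B

After multiplying all the metrics by one large constant, we may assume that (a2) and (a3) hold with $r_0=4$ and $c'=\varepsilon(n)$. Lemma 1 gives local biholomorphisms $\Phi_i:B_1\to M$ with $\Phi_i(0)=p$ that satisfy (1) for $g_i$.

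### Step 1. Paths

**(L)** *A path from $p$ of $g_i$-length less than $r\le\frac12$ lifts through $\Phi_i$ to a path from $0$ in $B_{2r}$.*

Let $\ell<r$ be its length. By (1), any partial lift has Euclidean length at most $2\ell$. It therefore converges to a point of $B_{2r}$, from which it can be continued.

**(S)** *The $g_i$-length of any path from $p$ tends to $0$ as $i\to\infty$.*

Cut the path into finitely many pieces of $g_1$-length at most $1$. Suppose the length of the first $k\ge0$ pieces tends to $0$. Then the first $k+1$ pieces lie in $B_{g_i}(p,4)$ for some $i$. By (a3) and monotonicity of the metrics, their length also tends to $0$. Now induct on $k$.

### Step 2. Transition maps

For $z\in B_{1/4}$, the image of the segment $[0,z]$ under $\Phi_i$ has $g_{i+1}$-length less than $\frac12$. By (L), the germ $\Phi_{i+1}^{-1}\circ\Phi_i$ fixing $0$ continues analytically along this segment, and hence to a convex neighbourhood of it. Two such continuations agree on their common domain, which is convex and contains $0$. We obtain a holomorphic map
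$$F_i:B_{1/4}\to B_1,\qquad F_i(0)=0,\qquad \Phi_{i+1}\circ F_i=\Phi_i .$$

By (1) and (a1), $\frac{\sqrt c}4|v|\le|F_i'(z)v|\le4|v|$. So $H_i=F_i'(0)^{-1}F_i$ satisfies $\|H_i'-I\|\le17/\sqrt c$ on $B_{1/4}$. The Schwarz lemma improves this to $\|H_i'(z)-I\|\le68|z|/\sqrt c$. With $\delta=\sqrt c/1000$ we get
$$\|H_i'-I\|\le\tfrac12\quad\text{on }B_{6\delta}. \tag{3}$$
In particular, $F_i$ is injective on $B_{6\delta}$.

### Step 3. The glued charts cover $M$

Let $U_i\subset B_1$ be the open ball of radius $\delta/2$ about $0$ for the metric $\Phi_i^*g_i$. By (1),
$$B_{\delta/4}\subset U_i\subset B_\delta .$$
Since $F_i^*\Phi_{i+1}^*g_{i+1}=\Phi_i^*g_{i+1}\le\Phi_i^*g_i$, the map $F_i$ embeds $U_i$ as an open subset of $U_{i+1}$.

Let $X$ be the direct limit of $U_1\hookrightarrow U_2\hookrightarrow\cdots$. Thus $X$ is an increasing union of open sets $X_i$ with charts $\zeta_i:X_i\to U_i$, where $\zeta_{i+1}=F_i\circ\zeta_i$ on $X_i$. It is a connected complex manifold, Hausdorff because any two points lie in one $X_i$. The maps $\Phi_i\circ\zeta_i$ fit together to give a local biholomorphism $\pi:X\to M$. The origins give one point $o\in X$, with $\pi(o)=p$.

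By (S) and (L), every $g_1$-geodesic segment from $p$ lifts to some $U_i$, and hence to a $\pi^*g_1$-geodesic from $o$ in $X$. So the exponential map of $(X,\pi^*g_1)$ at $o$ is defined on all of $T_oX$. By Hopf–Rinow, $(X,\pi^*g_1)$ is complete. A local isometry from a complete manifold to a connected one is a covering. Hence **$\pi$ is a covering map**.

### Step 4. $X$ is exhausted by balls

Let $D_i=\zeta_i^{-1}(B_{\delta/5})$, a relatively compact subset of $X$. By (L) and uniqueness of lifts, $D_i$ contains the $\pi^*g_i$-ball of radius $\delta/10$ about $o$. These metric balls increase with $i$, and by (S) their union is $X$.

So each compact subset of $X$ lies in $D_i$ for all large $i$, and a subsequence of the $D_i$ increases to $X$. By (F5), $X$ is diffeomorphic to $\mathbb R^{2n}$. In particular, $X$ is the universal cover of $M$.

### Step 5. $X$ embeds in $\mathbb C^n$

If $n=1$, then $X$ is the plane or the disc by uniformization. Let $n\ge2$. We choose $T_i\in\operatorname{Aut}(\mathbb C^n)$, with $T_1=\mathrm{id}$, so that the embeddings $f_i=T_i\circ\zeta_i:X_i\to\mathbb C^n$ satisfy
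$$|f_{i+1}-f_i|\le2^{-i}\delta/8\quad\text{on }X_i. \tag{4}$$
Given $T_i$, put $T_{i+1}=T_i\circ A\circ F_i'(0)^{-1}$ with $A\in\operatorname{Aut}(\mathbb C^n)$. Then $f_{i+1}=T_i\circ(A\circ H_i)\circ\zeta_i$ on $X_i$. By (3), Lemma 2 and the uniform continuity of $T_i$ on $B_{2\delta}$, we can choose $A$ so that (4) holds.

The $f_i$ converge locally uniformly to a holomorphic map $f:X\to\mathbb C^n$. By (4), $|f\circ\zeta_1^{-1}-\mathrm{id}|\le\delta/8$ on $B_{\delta/4}$. Cauchy's estimate gives $\|(f\circ\zeta_1^{-1})'(0)-I\|\le\frac12$, so $df_o$ is invertible. By (F3), $f$ is injective on every $X_i$, and hence on $X$.

Thus $f$ is a biholomorphism onto a domain in $\mathbb C^n$. By Step 4 this domain is an increasing union of domains biholomorphic to a ball. It is pseudoconvex by (F4). ∎

## 4. Proof of Theorem A

We use the same three results on the Kähler–Ricci flow $\partial_tg_{i\bar j}=-R_{i\bar j}$ as [CT2].

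- **Existence** (Shi [S]; see also [CT3, §2]). Under the hypotheses of Theorem A, there is a complete solution $g(t)$, $0\le t<\infty$, with $g(0)=g_0$ and nonnegative bisectional curvature. Its curvature is uniformly bounded, and $|\nabla Rm|$ is uniformly bounded for $t\ge1$.
- **Splitting** (Cao [C3]). For $t>0$, the universal cover of such a solution splits holomorphically and isometrically as $\mathbb C^k\times(N,h(t))$. The first factor is flat and $h(t)$ has positive Ricci curvature. Either factor may be a point.
- **Harnack inequality** (Cao [C1, C2]). A complete solution with bounded nonnegative bisectional curvature satisfies $\partial_tR_{i\bar j}+g^{k\bar l}R_{i\bar l}R_{k\bar j}+R_{i\bar j}/t\ge0$ for $t>0$.

### The universal cover

The product of $\mathbb C^k$ and a pseudoconvex domain is pseudoconvex. So we may assume $\dim N>0$, and it suffices to verify (a1)–(a3) for the metrics $h(1),h(2),\dots$ on $N$, with any base point and $r_0=1$. Condition (a2) follows from Shi's bounds. Since $0\le \mathrm{Ric}\le Kh$ for a constant $K>0$, (a1) holds with $c=e^{-K}$.

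For (a3), fix $x\in N$. Let $G(t)$ and $S(t)$ be the Hermitian matrices of $h(t)$ and of its Ricci tensor in a fixed basis at $x$. Then
$$G'=-S,\qquad S'+SG^{-1}S+S/t\ge0 .$$
For a constant vector $\xi\ne0$, put $v=G^{-1}\xi$ and $u=\xi^*G^{-1}\xi=v^*Gv$. Then $v'=G^{-1}Sv$ and $u'=v^*Sv$. The Harnack and Cauchy–Schwarz inequalities give
$$u''=v^*S'v+2v^*SG^{-1}Sv\ \ge\ v^*SG^{-1}Sv-\frac{u'}t\ \ge\ \frac{(u')^2}{u}-\frac{u'}t .$$
This says that $tu'/u$ is nondecreasing. If $S(1)\ge aG(1)$, it follows that $u(t)\ge t^au(1)$ for $t\ge1$. Since $\xi$ is arbitrary, $G(t)^{-1}\ge t^aG(1)^{-1}$, that is,
$$h(t)\le t^{-a}h(1)\quad\text{at }x,\qquad t\ge1 .$$

The Ricci curvature of $h(1)$ is positive, so one $a>0$ serves for all $x$ in a given compact set. Hence $h(t)\to0$ uniformly on compact sets. Closed $h(i)$-balls are compact, so (a3) holds. Theorem B now gives the first assertion.

### Manifolds simply connected at infinity

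Suppose $M$ is simply connected at infinity. We need only the consequence that every loop outside some compact set is null-homotopic in $M$. Enclose this set in the interior of a smooth compact domain, and let $E$ be a noncompact component of the closure of the domain's complement. Then $E$ is closed, has compact boundary, and $\pi_1(E)\to\pi_1(M)$ is trivial.

The preimage of $E$ in the universal cover $\mathbb R^{2n}$ is therefore a disjoint union of $|\pi_1(M)|$ copies of $E$. Each copy is closed and unbounded and has compact boundary. The exterior of a ball in $\mathbb R^{2n}$ is connected, so each copy contains the exterior of some ball. Two such sets cannot be disjoint. Hence $\pi_1(M)$ is trivial, and $M$ is its own universal cover. ∎

**Remark.** Steps 3 and 4 show that each $\Phi_i$ lifts to an injective map of the fixed ball $B_{\delta/4}$ into the universal cover. So the injectivity of the charts, which [S] and [CZ] obtained from extra geometric hypotheses, holds automatically on the universal cover.
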